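\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[round]{natbib}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\ChM}{\mathrm{ChM}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}

\title{Robust Communication with Nearly Independent Preferences in \emph{Every} Finite Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study communication games in which a sender with transparent motives receives a small state-dependent, possibly private, preference perturbation. \citet{B24} characterizes the open sets of perturbations that preserve an equilibrium when the receiver's utility is generic. We solve this problem for every finite game. An equilibrium is preserved, with or without idiosyncrasy, exactly when each perturbation in the set makes the sender's strategy the unique solution of a transport problem with quotas on messages.

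We then drop the restriction to open sets. For almost every perturbation in a tame family, with finitely many states or a multi-dimensional continuum, the limit equilibria are precisely those satisfying the optimality conditions of this problem. Neither `almost' nor `tame' can be deleted.

Finally, when the sender ranks pure actions strictly, a counting condition determines which equilibria are limits of Harsanyi-stable ones. We also settle a conjecture of Barton about these limits.
\end{abstract}

A sender whose preference does not depend on her information can still persuade, provided the receiver keeps her exactly indifferent between the messages she sends. Such equilibria are delicate, since any small concern of the sender can break the indifference. It is therefore natural to give her the utility
\begin{equation}\label{eq:intro}
u^0(a,m)+\epsilon V(a,m\mid\theta,\omega),
\end{equation}
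where $a$ is the action, $m$ the message, $\theta$ the state and $\omega$ a private idiosyncrasy, and to ask which equilibria of the game with $\epsilon=0$ survive when $\epsilon$ is small.

\citet{B24} calls an equilibrium $\OO$-stable if it survives every non-idiosyncratic perturbation in an open set $\OO$. His main theorem says that, for generic receiver utilities, this holds iff the perturbations in $\OO$ are \emph{graph monotone}. He also assumes that the sender is never indifferent between distinct pure actions, and he extends the result to idiosyncratic perturbations when the graph linking states to messages is a tree.

Our main result, Theorem \ref{thm:main}, removes the genericity, the assumption on the sender and the restriction to trees. The receiver's freedom to adjust his mixed action works like a transfer attached to each message, and at some messages this transfer can have only one sign, or must vanish. These sign constraints are dual to quotas on how often each message is sent. Stability holds iff the sender's strategy is uniquely optimal subject to the quotas. Equivalently, the perturbations must satisfy a finite list of inequalities that we call \emph{chain monotonicity}. We determine exactly when this list reduces to graph monotonicity. It need not do so even for generic receivers, because of unused messages.

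$\OO$-stability asks one equilibrium to survive a whole open set of perturbations. It therefore overlooks equilibria that move with the perturbation, which include all those whose graph has a cycle. Theorem \ref{thm:limit} describes the entire set of limit equilibria. It allows idiosyncrasy to be as large as state-dependence, and it covers multi-dimensional state spaces, which Barton leaves open. Theorem \ref{thm:weak} characterizes the equilibria that satisfy his weaker notion of stability.

\subsubsection*{Related Literature}

\paragraph{Cheap Talk} \citet{CH10} and \citet{LR20} develop communication with transparent motives, and \citet{DK21} show that it is fragile to uncertainty about the sender. Our model, stability notions and communication graphs are those of \citet{B24}.\footnote{Our comparisons refer to the arXiv version of March 2024. A revision dated January 2025 circulates under the title \emph{Robust Communication}.} \citet{SGGK24} characterize robustness to message-independent perturbations when there are two states, by counting best responses. Theorem \ref{thm:weak} is a many-state analogue of their count for perturbations that may depend on the message.

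\paragraph{Cyclic Monotonicity} The duality between transfers and cycle inequalities is due to \citet{R87}. \citet{LL24} show that cyclic monotonicity characterizes optimality when the distribution of messages is held fixed. Barton notes in an appendix that a strict version of it is necessary for $\OO$-stability. What we add is the family of inequalities created by sign constraints, and the proof that the enlarged list is sufficient.

\paragraph{Purification} Stability under idiosyncrasy originates with \citet{H73}. We establish it by a fixed point argument with a fictitious price setter, as in \citet{AD54}. The proof of Theorem \ref{thm:limit} uses an idea familiar from \citet{BZ94}, that tame correspondences are generically continuous.

\section{Model}

A sender observes a state $\theta\in\Theta$, drawn from a full-support prior $\mu$, and an independent idiosyncrasy $\omega$. She sends a message $m\in M$, and the receiver chooses an action $a\in\A$. The sets $M$ and $\A$ are finite, and so is $\Theta$ except in Section \ref{sec:limit}. The receiver's utility is $u_R(a\mid\theta)$ and the sender's is \eqref{eq:intro}. Both are extended linearly from $\A$ to $\R^\A$. The \emph{perturbation} $V$ is bounded and measurable. A perturbation that does not depend on $\omega$ is a \emph{modification}, written $v\in\R^{\A\times M\times\Theta}$.

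We describe play by a pair $\sigma=(x,p)$. Here $x$ is the joint distribution of state and message, and $p_m\in\Delta\A$ is the response to $m$. Write $\pi_m=(p_m,m)$, $x(m)=\sum_\theta x(\theta,m)$ and $\sigma(\theta)=\{m:x(\theta,m)>0\}$. A message is \emph{used} if $x(m)>0$, and then $B_m\subseteq\A$ denotes the set of best responses to the posterior it induces. Let $R$ be the set of mixed actions that are best responses to some belief, and put
\[
R_m=\Delta B_m\ \text{ if $m$ is used},\qquad R_m=R\ \text{ otherwise}.
\]
Each $R_m$ is a finite union of faces of $\Delta\A$. The pair $\sigma$ is a perfect Bayesian equilibrium for the sender utility $u_S$, written $\sigma\in\Sigma(u_S)$, if $p_m\in R_m$ for all $m$ and $x$ is generated by a best response of the sender to $p$. Convergence of pairs means convergence of $x$ and $p$.\footnote{Proposition \ref{prop:dist} in the appendix treats the alternative in which responses to unused messages need not converge.}

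We use one standard fact repeatedly. Sender strategies form a weakly compact convex subset of $L^2$, and a weak limit of best responses is a best response when payoffs converge uniformly. Indeed, a strategy is optimal iff its expected payoff equals the expectation of the maximal payoff.

Barton maintains the following assumption. We impose it only where stated.

\medskip\noindent\textbf{Assumption (S).} \emph{If $a\ne a'$, then $u^0(a,m)\ne u^0(a',m')$ for all $m,m'$.}

\subsection{Candidate Equilibria}

An element $\sigma$ of $\Sigma(u^0)$ is a \emph{candidate equilibrium}. Let $\bar u=\max_m u^0(\pi_m)$, and call $m$ \emph{live} if $u^0(\pi_m)=\bar u$. Every used message is live.

\begin{defn}
A candidate $\sigma$ \emph{survives} $V$ if there are $\sigma^\epsilon\in\Sigma(u^0+\epsilon V)$, for all small $\epsilon>0$, with $\sigma^\epsilon\to\sigma$ as $\epsilon\to0$. Given a nonempty open set $\OO$ of modifications, $\sigma$ is \emph{$\OO$-stable} if it survives every $v\in\OO$. It is \emph{Harsanyi $\OO$-stable} if it survives every $V$ with $\prod_\theta C_\theta\subseteq\OO$, where $C_\theta\subset\R^{\A\times M}$ is the support of the random vector $V(\cdot\mid\theta,\omega)$.
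\end{defn}

Our running example is Barton's version of one in \citet{LR20}.

\begin{ex}[Salesperson]\label{ex:sales}
There are two equally likely states, two messages $m_0,m_1$, and three actions:
\[
\begin{array}{r|ccc}
&A&\emptyset&B\\\hline
u_R(\cdot\mid\theta_a)&1&3/4&0\\
u_R(\cdot\mid\theta_b)&0&3/4&1\\
u^0&1/2&0&1
\end{array}
\]
The receiver is indifferent between $A$ and $\emptyset$ when he puts probability $1/4$ on $\theta_b$, and between $\emptyset$ and $B$ when he puts probability $3/4$ on it.
\end{ex}

\section{Communication Graphs and Chains}

Fix a candidate $\sigma$. Its \emph{communication graph} $G(\sigma)$ has the states and the used messages as vertices, and edge set $E=\{(\theta,m):m\in\sigma(\theta)\}$. The graph records the sender's indifferences. We must also record how the receiver can repair them.

\begin{defn}
A message $m$ is \emph{raisable} if every neighbourhood of $p_m$ contains some $q\in R_m$ with $u^0(q,m)>\bar u$. It is \emph{lowerable} if the same holds with $u^0(q,m)<\bar u$, and \emph{rigid} if it is neither. The set of \emph{transfers} $T_m\subseteq\R$ consists of $0$, the positive reals if $m$ is raisable, and the negative reals if $m$ is lowerable.
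\end{defn}

A message that is not live is lowerable. Under (S), a used message is rigid iff $|B_m|=1$, and it is both raisable and lowerable if $p_m$ is not pure.

Best responses are upper hemicontinuous. So $\sigma$ has an open neighbourhood $\mathcal N_\sigma$ in which every equilibrium $(x',p')$, for any sender utility, satisfies
\begin{equation}\label{eq:near}
x'>0\text{ on }E,\qquad p'_m\in R_m\ \text{ and }\ u^0(p'_m,m)-\bar u\in T_m\ \text{ for all }m.
\end{equation}
Conversely, small transfers can be implemented without changing beliefs.

\begin{lem}\label{lem:transfer}
There are $K,\gamma>0$ and, for each live $m$, a continuous map $r\mapsto p_m[r]\in R_m$ on $T_m\cap[-\gamma,\gamma]$ such that $u^0(p_m[r],m)=\bar u+r$ and $\|p_m[r]-p_m\|_1\le K|r|$.
\end{lem}

\begin{proof}
A point of $R_m$ close enough to $p_m$ lies in a face of $\Delta\A$ that is contained in $R_m$ and contains $p_m$. If $m$ is raisable, take such a point with payoff above $\bar u$ and move toward it along a segment. Do likewise if $m$ is lowerable.
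\end{proof}

Call $c=(m_0,\theta_1,m_1,\dots,\theta_N,m_N)$ a \emph{route} if $N\ge1$, $m_i\in\sigma(\theta_i)$ for $1\le i\le N$, and no entry repeats, except that $m_0=m_N$ is allowed when $N\ge2$. The route is \emph{closed} if $m_0=m_N$, and \emph{open} otherwise. It describes a deviation in which each state $\theta_i$ switches from $m_i$ to $m_{i-1}$. The cost of this deviation is
\[
\Gamma_c(v)=\sum_{i=1}^N\big[v(\pi_{m_i}\mid\theta_i)-v(\pi_{m_{i-1}}\mid\theta_i)\big],
\]
a nonzero linear function of $v$.

\begin{defn}[Chain Monotonicity]
A \emph{chain} is a route that is either closed, or open with $m_0$ not lowerable and $m_N$ not raisable. A modification $v$ is \emph{chain monotone}, written $v\in\ChM(\sigma)$, if $\Gamma_c(v)>0$ for every chain $c$.
\end{defn}

Barton's set $\GM(\sigma)$ of graph monotone modifications imposes this inequality only on closed chains with $m_{i-1}\in\sigma(\theta_i)$ for all $i\ge2$. Hence $\ChM(\sigma)\subseteq\GM(\sigma)$.

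Chains are the elementary deviations in a transport problem. Let $Y(\sigma)$ be the set of distributions $y$ on $\Theta\times M$ with marginal $\mu$ that respect the quotas
\[
y(m)\ge x(m)\ \text{ if $m$ is raisable},\qquad y(m)\le x(m)\ \text{ if $m$ is lowerable}.
\]
The problem is
\begin{equation}\label{eq:T}\tag{T}
\max_{y\in Y(\sigma)}\ \langle y,v\rangle,\qquad\text{where }\ \langle y,v\rangle=\sum_{\theta,m}y(\theta,m)\,v(\pi_m\mid\theta).
\end{equation}
For a route $c$, let $z_c=\sum_i(\one_{(\theta_i,m_{i-1})}-\one_{(\theta_i,m_i)})$, so that $\langle z_c,v\rangle=-\Gamma_c(v)$.

\begin{lem}\label{lem:flow}
Let $y\ne x$ be a distribution on $\Theta\times M$ with marginal $\mu$. Then $y-x$ is a positive combination of vectors $z_c$, where each route $c$ has $y(\theta_i,m_{i-1})>0$ for all $i$, and each open one has $y(m_0)>x(m_0)$ and $y(m_N)<x(m_N)$.
\end{lem}

\begin{proof}
Send the flow $(x-y)^+(\theta,m)$ from $m$ to $\theta$, and $(y-x)^+(\theta,m)$ from $\theta$ to $m$. Flow is conserved at states, and no pair carries flow in both directions. Every flow is a positive combination of simple directed cycles and simple directed paths from net sources to net sinks. Read backwards, these are the required routes.
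\end{proof}

\begin{prop}\label{prop:cone}
\begin{enumerate}[label=(\alph*)]
\item $x$ solves \eqref{eq:T} iff $\Gamma_c(v)\ge0$ for all chains $c$. It is the unique solution iff $v\in\ChM(\sigma)$.
\item $\ChM(\sigma)\ne\emptyset$ iff $G(\sigma)$ is acyclic and none of its components contains two rigid messages.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $c$ is a chain, then $x+\delta z_c\in Y(\sigma)$ for small $\delta>0$. If $y\in Y(\sigma)$, then the routes of Lemma \ref{lem:flow} are chains.

(b) A cycle of $G(\sigma)$, or a path between two rigid messages, is a chain in both directions, and the two costs are opposite. Suppose there is neither. Let $\tau_m=\one[m\text{ raisable}]-\one[m\text{ lowerable}]$ for used $m$, and $\tau_m=0$ for unused $m$. Define
\begin{equation}\label{eq:vstar}
v^*(a,m\mid\theta)=-\tau_m-3\cdot\one[m\notin\sigma(\theta)].
\end{equation}
Then $\Gamma_c(v^*)=\tau_{m_0}-\tau_{m_N}+3\,|\{i:m_{i-1}\notin\sigma(\theta_i)\}|$, which is positive if the last term is. Otherwise the chain lies in $G(\sigma)$ and so is open. Then $\tau_{m_0}\ge0\ge\tau_{m_N}$, and both vanish only if both ends are rigid.
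\end{proof}

\section{$\OO$-Stability in Every Game}

To see why chains matter, take $(x',p')\in\Sigma(u^0+\epsilon v)\cap\mathcal N_\sigma$ and a chain $c$. Each $\theta_i$ weakly prefers $m_i$ to $m_{i-1}$. Adding these constraints gives
\begin{equation}\label{eq:sum}
\epsilon\sum_{i=1}^N\big[v(p'_{m_i},m_i\mid\theta_i)-v(p'_{m_{i-1}},m_{i-1}\mid\theta_i)\big]\ \ge\ u^0(p'_{m_0},m_0)-u^0(p'_{m_N},m_N)\ \ge\ 0.
\end{equation}
The last step is trivial for closed chains and follows from \eqref{eq:near} for open ones. Our main result is that there is no other obstruction.

\begin{thm}\label{thm:main}
Let $\mu$, $u_R$ and $u^0$ be arbitrary. For every candidate equilibrium $\sigma$ and every nonempty open set $\OO$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\sigma$ is $\OO$-stable;
\item $\sigma$ is Harsanyi $\OO$-stable;
\item $\OO\subseteq\ChM(\sigma)$.
\end{enumerate}
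When they hold, the approximating equilibria can be taken to be $(x,p^\epsilon)$ with $p^\epsilon=p+O(\epsilon)$. In particular, they transmit exactly the same information as $\sigma$.
\end{thm}

\begin{proof}
Clearly (b) implies (a).

\textbf{Necessity, (a)$\Rightarrow$(c):} If $\sigma$ survives $v$, divide \eqref{eq:sum} by $\epsilon$ and pass to the limit to get $\Gamma_c(v)\ge0$. A nonzero linear function that is nonnegative on an open set is positive there.

\textbf{Sufficiency, (c)$\Rightarrow$(b):} Suppose $|V|\le b$ and $C=\prod_\theta C_\theta\subseteq\ChM(\sigma)$. Since $C$ is compact and there are finitely many chains, there is $\eta\in(0,1]$ with $\Gamma_c\ge\eta$ on $C$ for every chain $c$. Put
\[
L=2b|\Theta|+1,\qquad I=\prod_{m\text{ live}}\big(T_m\cap[-L,L]\big).
\]
For $t\in I$, let $p^t_m=p_m[\epsilon t_m]$ if $m$ is live, and $p^t_m=p_m$ otherwise. A live message then pays the sender $\bar u+\epsilon\,(t_m+V(p^t_m,m\mid\theta,\omega))$. Take $\epsilon$ so small that $\epsilon L\le\gamma$, that only live messages are optimal against any $p^t$, and that
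\[
e:=2bKL|\Theta|\,\epsilon<\eta.
\]

Consider an auxiliary game. The sender best responds to $p^t$, generating a distribution $y$. A price setter chooses $t\in I$ to maximize $\sum_m t_m(x(m)-y(m))$. Both best response correspondences have closed graphs and nonempty convex values, so Kakutani's theorem gives a fixed point $(y,t)$.

We claim that $y=x$. If not, take a route $c$ from Lemma \ref{lem:flow}. All its messages are live. Since $y(\theta_i,m_{i-1})>0$, there is an $\omega_i$ with $V(\cdot\mid\theta_i,\omega_i)\in C_{\theta_i}$ for which $m_{i-1}$ is optimal in state $\theta_i$. The states on $c$ are distinct, so some $v\in C$ has $v(\cdot\mid\theta_i)=V(\cdot\mid\theta_i,\omega_i)$ for all $i$. Add the $N$ constraints saying that $m_{i-1}$ is at least as good as $m_i$, and use $\|p^t_m-p_m\|_1\le KL\epsilon$. This gives
\[
\Gamma_c(v)\le t_{m_0}-t_{m_N}+e.
\]
If $c$ is closed, this contradicts $\Gamma_c(v)\ge\eta$. If $c$ is open, the price setter makes $t_{m_0}$ as small as possible and $t_{m_N}$ as large as possible. When $c$ is a chain, both are zero, and we have the same contradiction. When it is not, $t_{m_0}-t_{m_N}\le-L$. Then $\Gamma_c(v)<-2b|\Theta|$, which contradicts $|v|\le b$.

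Thus $x$ is generated by a best response to $p^t$. Since $p^t_m\in R_m$ for all $m$, we have $(x,p^t)\in\Sigma(u^0+\epsilon V)$.
\end{proof}

By Proposition \ref{prop:cone}, a candidate is therefore $\OO$-stable for some $\OO$ iff its graph is acyclic with at most one rigid message in each component. We can also say exactly when graph monotonicity is the right condition.

\begin{cor}\label{cor:GM}
Let $G(\sigma)$ be acyclic. Then $\ChM(\sigma)=\GM(\sigma)$ iff $G(\sigma)$ is connected and there is no open chain.
\end{cor}

Under (S), there is no open chain if at most one used message induces a pure action and all unused messages are lowerable. For trees of this kind we recover Theorems 2 and 3 of \citet{B24} on $\OO$-stability and Harsanyi $\OO$-stability. Each half of the condition can fail.

\begin{ex}[Graph monotonicity is not enough]\label{ex:fail}
In Example \ref{ex:sales}, let both states send $m_0$, and let the receiver answer both messages with $\emptyset$. The graph is a tree and graph monotonicity is vacuous. But $m_0$ is rigid and $m_1$ is not lowerable, so stability requires $v(\emptyset,m_0\mid\theta)>v(\emptyset,m_1\mid\theta)$ in both states. This remains so for all nearby $u_R$. Barton's theorems should thus be read with the proviso that there is no open chain.

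Next, change $u_R(B\mid\theta_b)$ to $3/4$. Now it is a candidate for $\theta_a$ to send $m_0$, inducing $A$, and for $\theta_b$ to send $m_1$, inducing $\frac12\emptyset+\frac12B$. The graph is disconnected and graph monotonicity is again vacuous. Stability requires
\[
v(\pi_{m_1}\mid\theta_b)-v(\pi_{m_0}\mid\theta_b)>v(\pi_{m_1}\mid\theta_a)-v(\pi_{m_0}\mid\theta_a).
\]
\end{ex}

\subsection{Keeping Talk Cheap}

Barton points out that graph monotonicity may be hard to obtain with message-independent modifications. Problem \eqref{eq:T} tells us when these suffice. As is customary in cheap talk, we consider candidates without redundant messages.

\begin{cor}\label{cor:cheap}
Suppose every message is used and the responses $p_m$ are distinct. Then Theorem \ref{thm:main} also holds for sets $\OO$ that are open in the subspace of message-independent modifications. The candidate is $\OO$-stable for some such $\OO$ iff $\ChM(\sigma)\ne\emptyset$ and no $y\in Y(\sigma)$ other than $x$ induces, together with $p$, the same joint distribution of states and actions.
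\end{cor}

\section{Arbitrary Perturbations and State Spaces}\label{sec:limit}

We now ask for all the limit equilibria of a given perturbation. In this section $(\Theta,\mu)$ is any probability space, $u_R$ is bounded and measurable, and almost every type must best respond. Convergence $x^n\to x$ means that $\int g(\theta)\,x^n(d\theta,m)\to\int g(\theta)\,x(d\theta,m)$ for all $m$ and all bounded measurable $g$. The sets $R_m$ and $T_m$, Lemma \ref{lem:transfer}, and the conditions on $p'$ in \eqref{eq:near} carry over unchanged.

\begin{defn}
A perturbation $V$ \emph{supports} a candidate $\sigma$ if there are transfers $t_m\in T_m$ such that $x$ is generated by a strategy in which almost every type sends only messages that maximize $V(\pi_m\mid\theta,\omega)+t_m$.
\end{defn}

These are the complementary slackness conditions of \eqref{eq:T}, with types in place of states and $t_m$ as the multiplier on the quotas for $m$. When $\Theta$ is finite, linear programming duality shows that a modification $v$ supports $\sigma$ iff $x$ solves \eqref{eq:T}, that is, iff $\Gamma_c(v)\ge0$ for all chains.

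To speak of almost every perturbation, fix a bounded vector of \emph{characteristics} $\phi(\theta,\omega)\in\R^J$ and consider the family
\[
V_\Lambda(a,m\mid\theta,\omega)=\Lambda(a,m)\cdot\phi(\theta,\omega),\qquad\Lambda\in\R^{\A\times M\times J}.
\]
Below, `subanalytic' means globally subanalytic. This class includes all semialgebraic sets and functions, and restrictions of analytic functions to compact boxes. The family is \emph{tame} if
\begin{itemize}
\item $\Theta\subset\R^d$ and the functions $u_R(a\mid\cdot)$ are bounded and subanalytic, and
\item $(\theta,\phi)$ has the law of a bounded subanalytic function of a point $\xi$ drawn uniformly from a bounded open subanalytic set.
\end{itemize}
For instance, if $\Theta$ is finite and $\phi$ lists the indicators of the states, the family is tame and consists of all modifications. One may append uniform or truncated normal shocks to $\phi$. One may also let $\theta$ have a polynomial density on a polytope, with polynomial $u_R$ and $\phi$.

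\begin{thm}\label{thm:limit}
Let $V$ be any bounded perturbation.
\begin{enumerate}[label=(\alph*)]
\item A pair $\sigma$ is a limit of equilibria $\sigma^n\in\Sigma(u^0+\epsilon_nV_n)$, for some $\epsilon_n\downarrow0$ and some $V_n\to V$ uniformly, iff it is a candidate supported by $V$.
\item If $V$ is action-independent, a candidate survives $V$ iff $V$ supports it.
\item In a tame family, for all $\Lambda$ outside a set that is null and meagre, the candidates that survive $V_\Lambda$ are exactly those that $V_\Lambda$ supports. Moreover, each neighbourhood of such a candidate meets $\Sigma(u^0+\epsilon V_{\Lambda'})$ for all $(\epsilon,\Lambda')$ close enough to $(0,\Lambda)$ with $\epsilon>0$.
\end{enumerate}
\end{thm}

Together, (a) and (c) identify the limit of the whole equilibrium set. They place no restriction on the communication graph. When $\phi=\theta$, for example, the sender's choice is governed by a partition of the state space into convex polyhedra, much as in the hyperplane equilibria of \citet{CH10}.

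\begin{proof}
\textbf{(1) Limits are supported.} Let $\sigma^n=(x^n,p^n)\to\sigma$ be as in (a). Pass to a subsequence along which the sender's strategies converge weakly. The limit strategy generates $x$, and $\sigma$ is a candidate. For large $n$, \eqref{eq:near} gives
\[
r^n_m:=\big(u^0(p^n_m,m)-\bar u\big)/\epsilon_n\in T_m,
\]
and the sender maximizes $V_n(p^n_m,m\mid\theta,\omega)+r^n_m$.

The $r^n_m$ may be unbounded, so we truncate them. Let $b$ bound all $|V_n|$, and let $\kappa_n(r)$ be the point of $[\max_m r^n_m-2b-1,\ \max_m r^n_m]$ nearest to $r$. Put $t^n_m=\kappa_n(r^n_m)-\kappa_n(0)$. Then $|t^n_m|\le2b+1$. Also $t^n_m$ is zero or has the sign of $r^n_m$, so it lies in $T_m$. Replacing $r^n$ by $t^n$ changes no type's optimal messages, because a message at or below the lower end of the interval is optimal under neither. Along a further subsequence $t^n\to t$, and these transfers show that $V$ supports $\sigma$.

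\textbf{(2) Supported candidates are limits.} Given supporting transfers $t$, let $p^\epsilon_m=p_m[\epsilon t_m]$ for live $m$ and $p^\epsilon_m=p_m$ otherwise. Define
\begin{equation}\label{eq:lift}
V^\epsilon(a,m\mid\cdot)=V(a,m\mid\cdot)+V(p_m-p^\epsilon_m,m\mid\cdot).
\end{equation}
Under $u^0+\epsilon V^\epsilon$, a live message pays exactly $\bar u+\epsilon(V(\pi_m\mid\cdot)+t_m)$. The other messages are worse when $\epsilon$ is small. Hence $(x,p^\epsilon)\in\Sigma(u^0+\epsilon V^\epsilon)$. Since $V^\epsilon\to V$ uniformly, (a) follows. If $V$ is action-independent, then $V^\epsilon=V$, which gives (b).

\textbf{(3) Removing the correction.} In a tame family the space of pairs $(x,p)$ has a countable base of open sets $U$ for which
\[
W_U=\{(\epsilon,\Lambda):\epsilon>0,\ \Sigma(u^0+\epsilon V_\Lambda)\cap U\ne\emptyset\}
\]
is definable in an o-minimal structure (Lemma \ref{lem:def} in the appendix). Let $D^\exists_{U,n}$ be the set of $\Lambda$ with $(\epsilon,\Lambda)\in W_U$ for some $\epsilon\in(0,1/n)$. Define $D^\forall_{U,n}$ in the same way with `all' in place of `some'. These countably many sets are definable, so the union of their boundaries is null and meagre. Fix $\Lambda$ outside this union.

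Let $V_\Lambda$ support $\sigma\in U$. The correction \eqref{eq:lift} stays within the family, so $(\epsilon,\Lambda^\epsilon)\in W_U$ for small $\epsilon$, with $\Lambda^\epsilon\to\Lambda$. Thus $\Lambda$ lies in the closure of every $D^\exists_{U,n}$, and hence in the set itself. The definable set $\{\epsilon:(\epsilon,\Lambda)\in W_U\}$ therefore accumulates at $0$, so it contains an interval $(0,1/n)$. This says that $\Lambda\in D^\forall_{U,n}$. As $\Lambda$ is not on the boundary of this set, it is in the interior. This proves the second sentence of (c). Shrinking $U$ shows that $\sigma$ survives $V_\Lambda$, and the converse is step (1).
\end{proof}

One would like (c) to hold for every $\Lambda$, or at least for every family. Both statements are false.

\begin{ex}[The null set is needed]\label{ex:boundary}
In Example \ref{ex:sales}, let $\theta_b$ send $m_1$, and let $\theta_a$ send $m_1$ with probability $1/3$ and $m_0$ otherwise. The responses are $A$ after $m_0$ and $\frac12\emptyset+\frac12B$ after $m_1$. For $\kappa\in\R$, consider the message-independent modification whose only nonzero entries are
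\[
v^\kappa(A\mid\theta_a)=1,\qquad v^\kappa(A\mid\theta_b)=1+\kappa/2,\qquad v^\kappa(B\mid\theta_b)=\kappa.
\]
Up to rotation there is one chain. Its cost is zero, so every $v^\kappa$ supports the candidate. In a nearby equilibrium, the indifference of $\theta_a$ forces the receiver to play $B$ with probability $\frac12+\epsilon$ after $m_1$. The gain of $\theta_b$ from sending $m_1$ rather than $m_0$ is then $\kappa\epsilon^2$. So the candidate survives $v^\kappa$ iff $\kappa\ge0$.
\end{ex}

\begin{prop}[Tameness is needed]\label{prop:cantor}
There are a game with $\Theta=\{1,2\}\times[0,1]$ and bounded $u_R$, a bounded $\phi$, and a nonempty open set of coefficients, such that for almost every $\Lambda$ in this set some candidate supported by $V_\Lambda$ does not survive $V_\Lambda$.
\end{prop}

\section{Weak Stabilization}

We return to finite $\Theta$. An equilibrium for a non-idiosyncratic sender utility $u$ is \emph{Harsanyi-stable} if, for every bounded perturbation $V'$, it is a limit of equilibria in $\Sigma(u+\delta V')$ as $\delta\to0$. Following Barton, $v$ \emph{weakly stabilizes} $\sigma$ if $\sigma$ is a limit of Harsanyi-stable equilibria $\sigma^\epsilon\in\Sigma(u^0+\epsilon v)$ as $\epsilon\to0$.

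Under $\OO$-stability, each message offers at most one instrument, its transfer. Here the idiosyncrasy vanishes first, so all $|B_m|-1$ dimensions of the receiver's mixing become useful. This leads to a count of equations and unknowns.

\begin{thm}\label{thm:weak}
Assume (S). A candidate $\sigma$ is weakly stabilized by some modification iff, for every set $\Theta'$ of states and every set $M'$ of used messages,
\begin{equation}\label{eq:H}\tag{H}
|E\cap(\Theta'\times M')|\ \le\ |\Theta'|+\sum_{m\in M'}(|B_m|-1).
\end{equation}
Condition \eqref{eq:H} is necessary even without (S).
\end{thm}

With two states and two used messages, \eqref{eq:H} asks that $|B_{m_0}|+|B_{m_1}|\ge3$ if one state mixes, and that this sum be at least $4$ if both do. \citet[Proposition 2]{SGGK24} obtain the same thresholds for $|B_{m_0}\cup B_{m_1}|$ when talk must remain cheap.

In a footnote to his Theorem 3, Barton conjectures that graph monotonicity accounts for all Harsanyi-stable approximations in three cases: (1) action-independent perturbations, (2) acyclic $\sigma$, and (3) $|\A|=3$. We read this as the claim that a weakly stabilizing $v$ must then lie in $\GM(\sigma)$. The first case is true, and the others hold only with qualifications.

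\begin{prop}\label{prop:conj}
Suppose $v$ weakly stabilizes $\sigma$.
\begin{enumerate}[label=(\arabic*)]
\item If $v$ is action-independent, then $v\in\ChM(\sigma)\subseteq\GM(\sigma)$.
\item If $\sigma$ is acyclic, then $v$ lies in the closure of $\GM(\sigma)$. It need not lie in $\GM(\sigma)$, even when $\sigma$ is a tree, $|\A|=3$ and talk is cheap.
\item Let $|\A|=3$, let $u^0$ be message-independent and nonconstant, and let the responses to used messages be distinct. If $v$ is message-independent, then $\sigma$ is acyclic. Otherwise $\sigma$ can have a cycle.
\end{enumerate}
\end{prop}

\section{Conclusion}

When motives are nearly transparent, the receiver's mixing acts as a system of sign-constrained transfers, and the perturbation selects equilibria through the associated transport problem. Unique optimality characterizes $\OO$-stability in every finite game. Optimality characterizes survival for almost every perturbation in a tame family.

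Some questions remain. We have kept actions and messages finite and the receiver's utility fixed. The correction \eqref{eq:lift} depends on the message, so Theorem \ref{thm:limit}(c) does not cover families restricted to cheap talk. Finally, Proposition \ref{prop:cantor} uses a continuum of states, and we do not know whether tameness is needed when $\Theta$ is finite.

\appendix
\section{Additional Proofs}

\subsection*{$\OO$-Stability Proofs}

\begin{proof}[Proof of Corollary \ref{cor:GM}]
Let $G(\sigma)$ be a tree and $v\in\GM(\sigma)$. Since there is no cycle, we can choose numbers $t_m,w_\theta$ with $v(\pi_m\mid\theta)+t_m=w_\theta$ on $E$. For a used $m\notin\sigma(\theta)$, graph monotonicity along the path from $\theta$ to $m$ says that $v(\pi_m\mid\theta)+t_m<w_\theta$. The cost of a closed chain is the sum of the gaps $w_{\theta_i}-v(\pi_{m_{i-1}}\mid\theta_i)-t_{m_{i-1}}$. At least one pair $(\theta_i,m_{i-1})$ is not an edge, so the cost is positive. If there is no open chain, then $v\in\ChM(\sigma)$.

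Conversely, start from the modification $-\one[m\notin\sigma(\theta)]$, which is graph monotone. If $G(\sigma)$ is disconnected, add a large constant whenever $\theta$ and $m$ lie in different components. This makes the cost of a closed chain through two components negative. If there is an open chain, add instead a large constant to the payoff from its $m_0$ in every state, which makes its cost negative. Neither change affects graph monotonicity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cheap}]
Each $\Gamma_c$ is nonzero on the subspace, because $p_{m_0}\ne p_{m_1}$ and $\theta_1$ occurs only once in $c$. This is all that the proof of Theorem \ref{thm:main} requires.

By Gordan's alternative, $\ChM(\sigma)$ misses the subspace iff some nontrivial nonnegative combination $z$ of the vectors $z_c$, over chains $c$, has $\sum_m z(\theta,m)p_m=0$ for all $\theta$. If $z=0$, then $\ChM(\sigma)=\emptyset$. If $z\ne0$, then for small $\delta>0$ the point $y=x+\delta z\in Y(\sigma)$ induces the same distribution of states and actions as $x$. Conversely, any such $y$ ties with $x$ in \eqref{eq:T} for every message-independent $v$.
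\end{proof}

\begin{prop}\label{prop:dist}
Suppose responses to messages unused in $\sigma$ are not required to converge. Then $\sigma$ is $\OO$-stable iff $\OO\subseteq\bigcup_{\sigma'}\ChM(\sigma')$, the union being over candidates that differ from $\sigma$ only after unused messages. Under (S), the union equals $\ChM(\underline\sigma)$, where $\underline\sigma$ answers each unused message with the $u^0$-worst action in $R$. The equivalences of Theorem \ref{thm:main} then hold with this set.
\end{prop}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:main}. For necessity, passing to a subsequence in \eqref{eq:sum} shows that each $v\in\OO$ satisfies the weak chain inequalities of some $\sigma'$. A cycle of $G(\sigma)$, or a path between two rigid used messages, would thus have zero cost throughout $\OO$, which is impossible. So the modification $v^*$ of \eqref{eq:vstar}, which does not depend on $\sigma'$, lies in every $\ChM(\sigma')$. For $v\in\OO$ and small $\delta>0$, the modification $v-\delta v^*\in\OO$ satisfies the weak inequalities of some $\sigma'$. Hence $v\in\ChM(\sigma')$.

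Under (S), an unused message is either not live in $\underline\sigma$, and then appears in no chain, or receives the same response in every $\sigma'$. So $\ChM(\sigma')\subseteq\ChM(\underline\sigma)$. Now apply Theorem \ref{thm:main} to $\underline\sigma$.
\end{proof}

\subsection*{Proofs for Arbitrary Perturbations}

We use two published results. First, if $g(\lambda,\xi)$ is subanalytic and is integrable in $\xi$ for every $\lambda$, then $\int g(\lambda,\xi)\,d\xi$ is a polynomial in subanalytic functions of $\lambda$ and logarithms of positive such functions (\citealp{CLR00}; \citealp[Theorem 1.3]{CM11}). It is therefore definable in the structure $\R_{\mathrm{an},\exp}$. Second, this structure is o-minimal \citep{DM94}. Thus its definable sets are closed under first-order operations, a definable subset of $\R$ is a finite union of points and intervals, and the boundary of a definable subset of $\R^n$ is null and nowhere dense \citep{D98}.

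\begin{lem}\label{lem:def}
In a tame family, the space of pairs $(x,p)$ has a countable base of open sets $U$ for which $W_U$ is definable in $\R_{\mathrm{an},\exp}$.
\end{lem}

\begin{proof}
Polynomials are dense in $L^1(\mu)$, and $x(\cdot,m)\le\mu$. So a countable base is given by the sets $U$ that confine $p$ and finitely many monomial moments of the measures $x(\cdot,m)$ to rational open intervals. Fix such a $U$. Let the vector $f(\theta)$ list these monomials and the functions $u_R(a\mid\theta)$.

The equilibrium pairs depend only on the law of $(\theta,\phi)$, so we may take $\xi$ as the sender's type. Given $(\epsilon,\Lambda,p)$, let $S(\xi)$ be her set of optimal messages. As her strategy ranges over best responses, the vectors $\rho=(\int f(\theta)\,x(d\theta,m))_m$ fill a compact convex set with support function
\[
h(\lambda;\epsilon,\Lambda,p)=\mathbb E\Big[\max_{m\in S(\xi)}\lambda_m\cdot f(\theta(\xi))\Big].
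\]
The integrand is jointly subanalytic, and it is bounded in $\xi$ for each value of the parameters. Hence $h$ is definable. For $\epsilon>0$, we have $(\epsilon,\Lambda)\in W_U$ iff there exist $p\in R^M$ and $\rho$ such that
\begin{itemize}
\item $\lambda\cdot\rho\le h(\lambda;\epsilon,\Lambda,p)$ for all $\lambda$;
\item each $p_m$ maximizes the receiver's payoffs listed in $\rho_m$, which is automatic if $m$ is unused;
\item $(\rho,p)$ satisfies the inequalities defining $U$.
\end{itemize}
This is a first-order condition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cantor}]
Let $Q=\{\sum_{j\ge1}d_j4^{-j}:d_j\in\{0,1\}\}$, so that $Q+2Q=[0,1]$. The set $Q\times Q$ is a copy of the four-corner Cantor set. By a theorem of Besicovitch, its projection in almost every direction is null \citep[see][]{PSS03}, so almost every line misses it. Put $Q_1=\frac12+Q/10$ and $Q_2=\frac12-Q/5$. Both lie in $(\frac14,\frac34)$, we have $Q_1-Q_2=[0,\frac1{10}]$, and almost every line misses $Q_1\times Q_2$.

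Let $\theta=(i,r)$ be uniform, with two messages and two actions. Choose Lipschitz functions $F_i$ with $F_i(0)=-1$, $F_i(1)=0$, and $F_i=\operatorname{dist}(\cdot,Q_i)$ on $[\frac14,\frac34]$. For $j=0,1$, set
\[
u_R(a_j\mid i,r)=-jF_i'(r),\qquad u^0(a_j,m_0)=j,\qquad u^0(a_j,m_1)=j-\tfrac12,
\]
and let $\phi=(\one[i=1],\one[i=2],r)$. Suppose the sender uses $m_1$ iff $r>k_i$, with cutoffs $k_i\in(\frac14,\frac34)$. After $m_0$ the receiver strictly prefers $a_0$. After $m_1$ his gain from $a_1$ is a positive multiple of $F_1(k_1)+F_2(k_2)$, so he is indifferent iff $k\in Q_1\times Q_2$. Every such $k$ gives a candidate in which $a_1$ follows $m_1$ with probability $q=\frac12$. In this candidate $T_{m_0}=\{0\}$ and $T_{m_1}=\R$.

Write $D(q)=(1-q)\Lambda(a_0,m_1)+q\Lambda(a_1,m_1)-\Lambda(a_0,m_0)\in\R^3$. Consider the open set of $\Lambda$ for which $0<D_2(\frac12)-D_1(\frac12)<D_3(\frac12)/10$. A transfer $t$ on $m_1$ induces the cutoffs $k_i=-(t+D_i(\frac12))/D_3(\frac12)$. Their difference lies in $Q_1-Q_2$, so some $t$ puts $k$ in $Q_1\times Q_2$. Thus $V_\Lambda$ supports a candidate $\sigma$.

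In any equilibrium of $u^0+\epsilon V_\Lambda$ close enough to $\sigma$, the response to $m_0$ is $a_0$, we have $q\in(0,1)$ and $D_3(q)>0$, and the sender uses cutoffs
\[
k_i=-\big((q-\tfrac12)/\epsilon+D_i(q)\big)/D_3(q)\in(\tfrac14,\tfrac34).
\]
So $k\in Q_1\times Q_2$. Also $(k_1,k_2,-1)$ lies in the span of $D(\frac12)$ and $D(1)-D(0)+\epsilon^{-1}(1,1,0)$. For fixed $\epsilon$, this pair of vectors is a surjective affine function of $\Lambda$. Hence, for almost every $\Lambda$, it confines $k$ to a line that misses $Q_1\times Q_2$. Taking a countable union, for almost every $\Lambda$ there is no equilibrium near $\sigma$ at any $\epsilon=1/n$.
\end{proof}

\subsection*{Weak Stabilization Proofs}

For used $m$, let $Z_m=\{z\in\R^{B_m}:\sum_a z(a)=0\}$.

\begin{lem}\label{lem:regular}
Let $(x,p)\in\Sigma(u)$ with $u$ non-idiosyncratic. Suppose that each state strictly prefers the messages it sends to all others, that $p_m$ has support $B_m$ for every used $m$, and that the linear map
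\[
\Phi:\R^\Theta\times\prod_{m\text{ used}}Z_m\to\R^E,\qquad\Phi(w,z)_{\theta m}=w_\theta+u(z_m,m\mid\theta),
\]
is onto. Then $(x,p)$ is Harsanyi-stable.
\end{lem}

\begin{proof}
Let $|V'|<L$, and let $t\mapsto(w(t),z(t))$ be a linear right inverse of $\Phi$. For $t\in[-L,L]^E$, let the receiver answer each used $m$ with $p_m+\delta z_m(t)$, leaving the other responses unchanged. For small $\delta$, these responses lie in $\Delta B_m$. Under $u+\delta V'$, the sender in state $\theta$ then chooses only from $\sigma(\theta)$. Up to a term that depends only on her state, she gets $\delta(t_{\theta m}+V')$ from $m\in\sigma(\theta)$.

Let a price setter choose $t$ to maximize $\sum_E t_{\theta m}(x(\theta,m)-y(\theta,m))$, and take a fixed point $(y,t)$ as in Theorem \ref{thm:main}. If $y\ne x$, then some state $\theta$ has messages $m,m'\in\sigma(\theta)$ with $y(\theta,m)>x(\theta,m)$ and $y(\theta,m')<x(\theta,m')$. Then $t_{\theta m}=-L$ and $t_{\theta m'}=L$. No type in state $\theta$ sends $m$, a contradiction. So $y=x$, and we have an equilibrium within $O(\delta)$ of $(x,p)$.
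\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
\textbf{Necessity:} Suppose \eqref{eq:H} fails for $(\Theta',M')$, and put $E'=E\cap(\Theta'\times M')$. If a non-idiosyncratic utility $u$ has an equilibrium in $\mathcal N_\sigma$, then there are $p'_m\in\Delta B_m$ and $w_\theta\in\R$ with $u(p'_m,m\mid\theta)=w_\theta$ on $E'$. For fixed $(p',w)$, these are $|E'|$ independent linear equations in $u$. But $(p',w)$ ranges over a set of dimension $|\Theta'|+\sum_{m\in M'}(|B_m|-1)<|E'|$. So these utilities lie in a semialgebraic set of positive codimension, and hence in the zero set of a nonzero polynomial $P$.

Given any $u$, choose $v'$ with $P(u+v')\ne0$. Then $P(u+\delta v')\ne0$ for all small $\delta>0$. So no equilibrium in $\mathcal N_\sigma$, for any $u$, is Harsanyi-stable.

\textbf{Sufficiency, (1) Assigning instruments.} Give each state one slot, and each used message $m$ the slots $(m,1),\dots,(m,|B_m|-1)$. By \eqref{eq:H} and Hall's marriage theorem, the edges can be assigned distinct slots, each edge receiving a slot of one of its endpoints.

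Call a used message \emph{flexible} if $|B_m|\ge2$. By (S), $u^0(\cdot,m)$ is then nonconstant on $B_m$. So we can choose $q_m$ with support $B_m$ such that the numbers $g_m=u^0(q_m-p_m,m)$, over flexible $m$, are nonzero and distinct. Extend $d_{m,1}=q_m-p_m$ to a basis $(d_{m,j})_j$ of $Z_m$ with $u^0(d_{m,j},m)=0$ for $j\ge2$. Together with $p_m$, this is a basis of $\R^{B_m}$. For all other messages, set $d_{m,1}=0$ and $g_m=0$.

Call a state \emph{free} if all its messages are flexible. Choose numbers $\alpha_\theta$, equal to zero unless $\theta$ is free, such that
\begin{equation}\label{eq:alpha}
\sum_{i=1}^N\alpha_{\theta_i}\big(1/g_{m_i}-1/g_{m_{i-1}}\big)\ne0
\end{equation}
for every cycle $(m_0,\theta_1,\dots,\theta_N,m_N=m_0)$ of $G(\sigma)$ whose states are all free. This only requires avoiding finitely many hyperplanes.

\textbf{(2) The equilibria.} Off $E$, let $v(\cdot,m\mid\theta)=-g_m-1$. On $E$, let $v(\pi_m\mid\theta)=-g_m$, and for flexible $m$ let
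\[
v(d_{m,1},m\mid\theta)=\alpha_\theta,\qquad v(d_{m,j},m\mid\theta)=\one[(\theta,m)\text{ has slot }(m,j)]\quad(j\ge2).
\]
Set any remaining entries to zero. Put $p^\epsilon_m=p_m+\epsilon d_{m,1}$, which has support $B_m$ when $m$ is used and $0<\epsilon<1$. Under $u^0+\epsilon v$, state $\theta$ gets $\bar u+\epsilon^2\alpha_\theta$ from each message in $\sigma(\theta)$, and at most $\bar u-\epsilon$ from any other. So $(x,p^\epsilon)$ is an equilibrium for small $\epsilon$. By Lemma \ref{lem:regular}, it remains to show that $\Phi$ is onto.

\textbf{(3) Full rank.} Suppose a nonzero $\lambda\in\R^E$ is orthogonal to the range of $\Phi$, and let $F$ be its support. Testing against $d_{m,j}$ for $j\ge2$ shows that no edge of $F$ has a slot $(m,j)$ with $j\ge2$. Testing against $w_\theta$ and $d_{m,1}$ gives
\begin{equation}\label{eq:kernel}
\sum_m\lambda_{\theta m}=0\ \text{ for all }\theta,\qquad\sum_\theta\lambda_{\theta m}(g_m+\epsilon\alpha_\theta)=0\ \text{ for flexible }m.
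\end{equation}
Let $F$ touch $n_1$ states, $n_2$ flexible messages and $n_3$ other messages. Counting slots gives $|F|\le n_1+n_2$. For small $\epsilon$, the coefficients in \eqref{eq:kernel} are nonzero. So each touched state or flexible message has degree at least two in $F$, whence $|F|\ge2n_1$ and $|F|\ge2n_2+n_3$.

These three inequalities force $n_3=0$ and must all be equalities. Thus $F$ is a disjoint union of cycles, and its edges occupy the slots of all the states it touches. An edge to an inflexible message would need the slot of its state, so these states are free. Multiplying the equations \eqref{eq:kernel} around one of the cycles gives
\[
\prod_{i=1}^N\big(1+\epsilon\alpha_{\theta_i}/g_{m_i}\big)=\prod_{i=1}^N\big(1+\epsilon\alpha_{\theta_i}/g_{m_{i-1}}\big).
\]
By \eqref{eq:alpha}, this fails for all small $\epsilon>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conj}]
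\textbf{(1)} Suppose $\Gamma_c(v)\le0$ for some chain $c$. Choose an action-independent $v'$ with $\Gamma_c(v')<0$. For action-independent modifications, the sum in \eqref{eq:sum} does not depend on $p'$. So $u^0+\epsilon v+\delta v'$ has no equilibrium in $\mathcal N_\sigma$ for any $\epsilon,\delta>0$. Hence no equilibrium of $u^0+\epsilon v$ in $\mathcal N_\sigma$ is Harsanyi-stable.

\textbf{(2)} By \eqref{eq:sum}, $v$ satisfies the weak chain inequalities. Adding any positive multiple of $-\one[m\notin\sigma(\theta)]$ then makes it graph monotone. For the counterexample, take Example \ref{ex:boundary} with $\kappa=1$. There $v^\kappa\notin\GM(\sigma)$, but the approximating equilibria satisfy the hypotheses of Lemma \ref{lem:regular}.

\textbf{(3)} Take affine coordinates $(\zeta,u^0)$ on the triangle $\Delta\A$. In state $\theta$, a message-independent utility near $u^0$ is an increasing affine transformation of $u^0+k_\theta\zeta$ for some slope $k_\theta$. Suppose $G(\sigma)$ has a cycle, and consider an equilibrium close enough to $\sigma$ that the responses on the cycle are distinct. Let $m$ be a message on the cycle whose response minimizes $\zeta$. Let $\theta,\theta'$ be its neighbours on the cycle, and let $m'$ be the other neighbour of $\theta$.

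State $\theta$ is indifferent between the distinct responses to $m$ and $m'$, so $\zeta$ is strictly larger at the latter. Since $\theta'$ weakly prefers $m$ to $m'$, we get $k_{\theta'}\le k_\theta$. By symmetry the two slopes are equal. Equality of two states' slopes is a nontrivial polynomial condition on message-independent utilities. As in the necessity part of Theorem \ref{thm:weak}, no equilibrium near $\sigma$ is then Harsanyi-stable.

For the last claim, take in Example \ref{ex:sales} a candidate with posteriors $1/4$ and $3/4$ and $\bar u\in(0,\frac12)$. Its graph is a cycle with four edges, and $|B_{m_0}|=|B_{m_1}|=2$. So \eqref{eq:H} holds, and Theorem \ref{thm:weak} provides a weakly stabilizing modification.
\end{proof}

\end{document}
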